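\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title{Cliques attaining the Delsarte bound in Peisert graphs and semi-primitive pseudo-Paley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Cayley graph on $\F_q$ built from half of the $2d$-th cyclotomic classes, where $q=p^{2rt}$, $p^t\equiv-1\pmod{2d}$ and $r$ is even. Asgarli and Yip showed that a clique attaining the Delsarte bound $\sqrt q$ is evenly spread over these classes, and conjectured that it is an affine subspace. We prove their conjecture when $p\geq 2d-1$, and in every odd characteristic when $q$ is large in terms of $d$. In both ranges we determine all cases of equality: besides Paley graphs, there is only one explicit family, with $q=p^4$ and $2d=p+1$. In particular, a Peisert graph of order $q=p^{4k}>81$ has clique number less than $\sqrt q$, as conjectured by Yip. For all values of the parameters, we classify the cliques of size $\sqrt q$ that are subspaces over $\F_{p^t}$.
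\end{abstract}

\maketitle

\section{Introduction}

In what follows, $q$ is a power of an odd prime $p$, and $g$ is a fixed generator of $\F_q^*$. The clique number of a graph $X$ is written $\omega(X)$. For $N\mid q-1$, the $N$-th \emph{cyclotomic classes} are the cosets of $\langle g^N\rangle$ in $\F_q^*$.

The Paley graph $P_q$, for $q\equiv1\pmod4$, joins two elements of $\F_q$ when they differ by a nonzero square. Brouwer, Wilson, and Xiang \cite{BWX} showed that the following graphs are strongly regular with the same parameters. We use the terminology of Asgarli and Yip \cite{AY}.

\begin{defn}
Suppose that $-1$ is a power of $p$ modulo $2d$. Let $t\ge1$ be least with $p^t\equiv-1\pmod{2d}$, let $q=p^{2rt}$, and put $C_i=g^i\langle g^{2d}\rangle$. For a $d$-element set $I\subset\{0,\ldots,2d-1\}$, the \emph{semi-primitive pseudo-Paley graph} $PP(q,2d,I)$ is the Cayley graph on $\F_q^+$ with connection set $D=\bigcup_{i\in I}C_i$. We call it \emph{non-Paley} if $I$ contains both an even and an odd number. A clique is \emph{canonical} if it is an $\F_{p^t}$-affine subspace of size $\sqrt q$.
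\end{defn}

The best known non-Paley example is the \emph{Peisert graph} $P_q^*=PP(q,4,\{0,1\})$, where $p\equiv3\pmod 4$. Every graph $X$ in the family satisfies the Delsarte bound $\omega(X)\le\sqrt q$ \cite{Del}. Paley graphs of square order attain it, and Blokhuis \cite{Blo} proved that their maximum cliques are affine images of $\F_{\sqrt q}$. The bound is also attained whenever $r$ is odd. In that case the maximum cliques are $\F_p$-affine subspaces \cite{AY22}, and Xiong and Yip \cite{XY} recently showed that they are affine images of $\F_{\sqrt q}$ when $p$ is large in terms of $d$ and $rt$. See also \cite{Yip25} for connection sets with small multiplicative doubling.

The results for odd $r$ use the fact that $D\cup\{0\}$ is a union of lines in the plane $\F_q\cong\F_{\sqrt q}^2$. For even $r$, which is our subject, this fails in all non-Paley graphs. The main theorem of \cite{AY} gives a necessary condition for equality.

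\begin{thm}[{\cite[Theorem 1.6]{AY}}]\label{thm:AY}
Let $X=PP(q,2d,I)$ with $r$ even. A clique of size $\sqrt q$ containing $0$ has exactly $(\sqrt q-1)/d$ elements in $C_i$ for each $i\in I$.
\end{thm}

\begin{conj}[{\cite[Conjecture 1.4]{AY}}]\label{conj:AY}
If $r$ is even, then all cliques of size $\sqrt q$ in $PP(q,2d,I)$ are canonical.
\end{conj}

Asgarli and Yip checked the conjecture by computer for $q\le7^4$. They proved that a non-Paley graph has no canonical clique if $p^t>10.2r^2d$, so that the conjecture implies $\omega(X)<\sqrt q$ in that range. They also pointed out that the strict inequality was not known for any infinite family. For Peisert graphs it was conjectured by Yip \cite{Yip22}. Mullin \cite{Mul} computed $\omega(P^*_{81})=9$ and $\omega(P^*_{2401})=17$, and the general question is recorded as open in \cite[Section 1.5]{BGSY}.

\subsection{Main results}

Our first result improves the Delsarte bound unconditionally. Let $W(N)$ be the number of squarefree divisors of $N$.

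\begin{thm}\label{thm:main}
Let $X=PP(q,2d,I)$ be non-Paley, with $q=p^{2rt}$ and $r$ even. Assume that
\begin{equation}\label{eq:hyp}
p\ge 2d-1\qquad\text{or}\qquad q^{1/6}\ge d\binom{2d}{d}W(q-1).
\end{equation}
Then $\omega(X)\le\sqrt q-1$, unless $q=p^4$ and $2d=p+1$. In the latter case, every clique of size $\sqrt q$ is an $\F_p$-affine subspace.
\end{thm}

Together with Blokhuis's theorem, this proves Conjecture~\ref{conj:AY} under hypothesis \eqref{eq:hyp}. The first alternative in \eqref{eq:hyp} does not involve $r$, and it always holds when $t=1$. Since $W(N)=O_\varepsilon(N^\varepsilon)$, the second holds for $q\ge C\cdot2^{13d}$, where $C$ is an absolute constant. Thus, for each $d$, only finitely many non-Paley graphs with $r$ even attain the Delsarte bound. The case $d=2$ confirms Yip's conjecture.

\begin{cor}
If $p\equiv3\pmod4$ and $q=p^{4k}>81$, then $\omega(P_q^*)\le\sqrt q-1$.
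\end{cor}

Next we classify canonical cliques, with no need for \eqref{eq:hyp}. This solves \cite[Problem 1.5]{AY} for subspaces over $\F_{p^t}$. Put
\[
Q=q^{1/4},\qquad \bar x=x^{\sqrt q},\qquad \cN=\{g^{(Q+1)k}: k\text{ odd}\}.
\]
For $a\in\cN$, let $\Pi_a=\F_Q+a\F_Q$, and let $D_a$ be the union of the $(Q+1)$-th cyclotomic classes that meet $\Pi_a$.

\begin{thm}\label{thm:canonical}
Let $X=PP(q,2d,I)$ be non-Paley, with $q=p^{2rt}$, $r$ even, and $0\in I$. Then $X$ has a canonical clique if and only if $r=2$, $2d=p^t+1$, and $D=D_a$ for some $a\in\cN$. In that case exactly two canonical cliques contain $\{0,1\}$, namely $\Pi_a$ and $\Pi_{\bar a}$. For $r=2$ and $2d=p^t+1$, there are exactly $(p^{2t}-1)/4$ such sets $I$.
\end{thm}

Combining the two theorems, and adding the Paley graph to the count, we get a full description of equality.

\begin{cor}\label{cor:equality}
Let $X$ be as in Theorem~\ref{thm:main}, with $0\in I$. Then $\omega(X)=\sqrt q$ if and only if $q=p^4$, $2d=p+1$, and $D=D_a$ for some $a\in\cN$. The maximum cliques through $\{0,1\}$ are then $\Pi_a$ and $\Pi_{\bar a}$. For every odd prime $p$, exactly $(p^2+3)/4$ sets $I\ni0$ satisfy $\omega(PP(p^4,p+1,I))=p^2$.
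\end{cor}

With Lemma~\ref{lem:planes} below, this proves Conjectures 5.8 and 5.9 of \cite{AY} in full, and Conjecture 5.6 of \cite{AY} under \eqref{eq:hyp}. Our last result sharpens Theorem~\ref{thm:AY} for all parameters.

\begin{thm}\label{thm:finer}
Let $X=PP(q,2d,I)$ with $r$ even, and let $N$ be a prime power dividing $(\sqrt q-1)/d$. A clique of size $\sqrt q$ containing $0$ has exactly $(\sqrt q-1)/(dN)$ elements in each $2dN$-th cyclotomic class contained in $D$.
\end{thm}

We do not settle Conjecture~\ref{conj:AY} when both alternatives in \eqref{eq:hyp} fail. This leaves finitely many graphs for each $d$, including those with $q=p^{4t}$, $2d=p^t+1$ and $t\ge2$.

\subsection{Structure of the paper}
Section~\ref{sec:background} fixes notation and states two propositions about character sums over a clique. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}, Theorem~\ref{thm:finer} in Section~\ref{sec:finer}, and Theorem~\ref{thm:canonical} in Section~\ref{sec:canonical}. Appendix~\ref{app:gauss} collects the facts on Gauss sums that we need, and Appendix~\ref{app:proofs} proves the two propositions.

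\section{Background and overview of the proof}\label{sec:background}

From now on, $X=PP(q,2d,I)$ with $r$ even, and $A$ is a clique of size $\sqrt q$ in $X$. We write
\[
m=rt,\qquad n=\sqrt q=p^m,\qquad h=\frac{p-1}2,\qquad \mu=\frac{n-1}{2d},\qquad e=\frac{q-1}{2d}=\mu+n\mu .
\]
Here $\mu$ is an integer because $r$ is even.

\subsection{Exponential sums}
Let $\psi$ be the canonical additive character of $\F_q$, and let $S(c)=\sum_{a\in A}\psi(ac)$. We start from the same two facts as Asgarli and Yip.

\begin{lem}[{\cite[Corollary A.6 and Proposition 3.2]{AY}}]\label{lem:fourier}
The sum $\sum_{c\in C_i}\psi(c)$ equals $\mu-n$ if $2d\mid i$, and equals $\mu$ otherwise. Moreover, $S(c)=0$ whenever $c^{-1}\in D$.
\end{lem}

\subsection{Digits}
All digits and carries are in base $p$, and position $i$ is that of $p^i$. For $1\le j\le 2d-1$, the $2m$ digits of $je$ consist of two copies of the $m$ digits of $j\mu$.

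\begin{lem}\label{lem:digits}
Let $1\le j\le2d-1$.
\begin{enumerate}[(a)]
\item The digits of $je$ have sum $m(p-1)$.
\item If $j\le d$, the digits of $je$ in positions congruent to $-1$ modulo $2t$ are at most $h$. These positions include $m-1$.
\item If $p>2d$, all digits of $je$ are at most $p-2$.
\item If $p=2d-1$, the digits of $je$ are $p-j$ in even positions and $j-1$ in odd positions.
\end{enumerate}
\end{lem}

\begin{proof}
Multiplication by $p$ modulo $q-1$ rotates digits and permutes $e,2e,\ldots,(2d-1)e$. Rotation by $t$ places takes $je$ to $q-1-je$. This gives (a), and shows that the digits have period $2t$. For (b), note that $je\le(q-1)/2$ has top digit at most $h$. For (c), every rotation of $je$ is at most $(2d-1)e<q(1-1/p)$. For (d), we have $je=\big((j-1)p+p-j\big)(1+p^2+\cdots+p^{2m-2})$.
\end{proof}

\subsection{Character sums over a clique}
Let $\cO$ be the localization of $\Z[\zeta_{p(q-1)}]$ at a prime $\fp$ above $p$. Identify its residue field with $\F_q$, and normalize its valuation by $v(p)=1$. Let $\tau$ be the Teichm\"uller character, so that $\tau(x)\equiv x\pmod\fp$, with $\tau(0)=0$. For $k\geq1$ put
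\[
M(k)=\sum_{a\in A}\tau(a)^k\in\cO,\qquad \pi(k)=\sum_{a\in A}a^k\in\F_q .
\]
Then $\pi(k)$ is the reduction of $M(k)$. We use $0^0=1$, so that $\pi(0)=0$. The next two propositions are proved in Appendix~\ref{app:proofs}.

\begin{prop}\label{prop:carry}
Let $k\ge1$, and let $J\subset\{1,\ldots,2d-1\}$ consist of $d$ consecutive integers. Suppose that for each $j\in J$ we have $k+je<q-1$, and that adding $k$ to $je$ produces at most $b$ carries. Then $v(M(k))\ge m-b$. In particular, $\pi(k)=0$ if $b<m$.
\end{prop}

\begin{prop}\label{prop:large}
Suppose that $0\in A$, $e\nmid k$, and $M(k)\ne0$. Then
\[
\sqrt q<d\binom{2d}{d}W(q-1)\gcd(k,q-1).
\]
\end{prop}

We will show that $a\mapsto a^n$ agrees on $A$ with a polynomial $\phi$ of degree less than $n/2$. We then lower this degree repeatedly, until only the structured examples survive. The passage from vanishing power sums to lacunary polynomials, and the degree comparisons that follow, are in the spirit of R\'edei \cite{Red} and of Lov\'asz and Schrijver \cite{LS}. Counting carries through Stickelberger's theorem is a standard device; see \cite{CSX} for its use with Paley graphs. Proposition~\ref{prop:large} adapts Katz's method for the equidistribution of Gauss sums \cite[Chapter 9]{Ka88}.

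\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We often use the fact that two polynomials of degree less than $n$ are equal if they agree on $A$. The lemmas in the first two subsections hold for every $X$ with $r$ even.

\subsection{A lacunary polynomial}
Define $f,\phi\in\F_q[x]$ by
\[
f(x)=\prod_{a\in A}(x-a)=x^n-\phi(x).
\]

\begin{lem}\label{lem:lacunary}
We have $\deg\phi<n/2$. For $n/2<k\le n$, the number $M(k)/k$ lies in $\cO$, and its reduction is the coefficient of $x^{n-k}$ in $\phi$.
\end{lem}

\begin{proof}
Let $1\le k\le(n-1)/2$ and $1\le j\le d$. Since $k+j\mu\le n-1$, adding $k$ to $je$ produces no carry from position $m-1$ or above. There is also none from the lowest $v(k)$ positions. Proposition~\ref{prop:carry} therefore gives $M(k)/k\in p\cO$. Consider the formal power series
\[
E=\prod_{a\in A}(1-\tau(a)T)=\exp\Big(-\sum_{k\ge1}\frac{M(k)}kT^k\Big),\qquad
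E_0=\exp\Big(-\sum_{1\le k<n/2}\frac{M(k)}kT^k\Big).
\]
As $v(p^i/i!)\ge1$ for $i\ge1$, we have $E_0\in1+pT\cO[[T]]$. Hence $E/E_0$ lies in $\cO[[T]]$ and has the same reduction as $E$, namely $T^nf(1/T)$. Both claims now follow from
\[
E/E_0\equiv1-\sum_{n/2<k\le n}\frac{M(k)}kT^k\pmod{T^{n+1}}.\qedhere
\]
\end{proof}

Let $\bar\phi$ be obtained by raising the coefficients of $\phi$ to the $n$-th power. Then
\begin{equation}\label{eq:involution}
\bar\phi(\phi(a))=\bar\phi(a^n)=\phi(a)^n=a\qquad(a\in A).
\end{equation}

\begin{lem}\label{lem:small}
If $X$ is non-Paley, then $\deg\phi\ge\sqrt n$.
\end{lem}

\begin{proof}
Otherwise \eqref{eq:involution} gives $\bar\phi\circ\phi=x$, so $\deg\phi=1$. Then $A$ is a fibre of an $\F_n$-linear map, so $A=\alpha\F_n+\beta$ and $\alpha\F_n^*\subset D$. But $\F_n^*=\langle g^{n+1}\rangle$ and $n+1\equiv2\pmod{2d}$. Hence $I$ consists of all residues of one parity, a contradiction.
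\end{proof}

\subsection{Lowering the degree}
For $0\le s<n$, let $R_s$ be the polynomial of degree less than $n$ such that $R_s(a)=f'(a)a^{ns}$ for all $a\in A$. Thus $R_s\neq0$ and $R_0=f'$.

\begin{defn}
An integer $s$ is \emph{admissible} if $0\le s<(n-1)/2$ and, for each $1\le j\le d$, adding $s$ to $j\mu$ produces no carry.
\end{defn}

\begin{lem}\label{lem:R}
Let $0\le s<n$.
\begin{enumerate}[(a)]
\item We have $\pi(ns+n-1-\deg R_s)\ne0$.
\item If $s$ is admissible, then $\deg R_s\le(n-3)/2$, and the coefficient of $x^l$ in $R_s$ is $\pi(ns+n-1-l)$ for $0\le l<n$.
\item If $s$, $s'$ and $s+s'$ are admissible, then $R_{s+s'}R_0=R_sR_{s'}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the partial fraction expansion
\[
\frac{R_s}{f}=\sum_{a\in A}\frac{a^{ns}}{x-a}=\sum_{k\ge0}\pi(ns+k)x^{-k-1}.
\]
Let $s$ be admissible, $0\le k\le(n-1)/2$, and $1\le j\le d$. Then $ns+k+je<q-1$. In adding $ns+k$ to $je=nj\mu+j\mu$, carries can come only from positions $0,\ldots,m-2$. So $\pi(ns+k)=0$ by Proposition~\ref{prop:carry}, and (a) gives the degree bound. Next, $R_s/f-R_s/x^n=R_s\phi/(x^nf)$ has degree less than $-n$, which gives the coefficients. In (c), both sides have degree less than $n$ and agree on $A$.
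\end{proof}

By Lemma~\ref{lem:digits}(b), the integers $cn/p$ with $0\le c\le h$ are admissible. This already restricts the shape of $f$.

\begin{lem}\label{lem:UV}
There are coprime $U,V\in\F_q[x]$ such that
\[
f=U^p-xV^p,\qquad R_{hn/p}=-U^hV^{h+1}.
\]
Moreover, $U=x^{n/p}+U_0$, and both $U_0$ and $V^{h+1}$ have degree less than $n/(2p)$.
\end{lem}

\begin{proof}
Write $R_{n/p}/R_0=U/V$ in lowest terms. By Lemma~\ref{lem:R}(c), $R_{hn/p}=f'U^h/V^h$. Therefore $V^h\mid f'$ and $U^h\mid R_{hn/p}$, so $U$ and $V$ have degree at most $(n-3)/(p-1)$. Since $f$ is squarefree, $V$ is coprime to $f$.

For $a\in A$ we have $(U(a)/V(a))^p=a^q=a$. Hence $U^p-xV^p=fH$ for a polynomial $H$ with
\[
\deg H\le \frac{p(n-3)}{p-1}+1-n<\frac n2 .
\]
Differentiating gives $-V^p=f'H+fH'$. In particular, $H\neq0$ and $V^h\mid H'$. Suppose that $H'\ne0$. As $\deg(f'H)<n$, we get $p\deg V=n+\deg H'\ge n+h\deg V$. This is impossible, since $(p-h)\deg V\le(p-1)\deg V<n$.

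So $H'=0$. Then $H$ divides $V^p$, hence also $U^p$, and is therefore constant. Rescale $U$ and $V$ so that $H=1$. Then $f'=-V^p$, and both identities follow. The polynomial $U^p$ consists of the terms of $f$ whose exponents are divisible by $p$, so Lemma~\ref{lem:lacunary} gives the form of $U$. Finally, $\deg V^{h+1}<n/2-hn/p=n/(2p)$.
\end{proof}

The degree of $R_{hn/p}$ is thus close to the largest value allowed by Lemma~\ref{lem:R}(b), which leaves little room for another factor. Let $\phi_u$ be the remainder of $x^{np^u}$ modulo $f$, so that $\phi_0=\phi$.

\begin{lem}\label{lem:step}
If $hn/p+p^u$ is admissible and $\deg\phi_u<n/2$, then $\phi_{u+1}=\phi_u^p$ and $\deg\phi_{u+1}<n/2$.
\end{lem}

\begin{proof}
The polynomials $R_{hn/p+p^u}$ and $R_{hn/p}\phi_u$ have degree less than $n$ and agree on $A$, so they are equal. Therefore $hn/p+\deg\phi_u<n/2$, that is, $\deg\phi_u^p<n/2$.
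\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $X$ is non-Paley, $d\ge2$. Suppose that $X$ has a clique $A$ of size $n$. Hypothesis \eqref{eq:hyp} is covered by the four cases below. In the first three we show that $\deg\phi<\sqrt n$, contrary to Lemma~\ref{lem:small}.

\medskip
\emph{Case 1: $q^{1/6}\ge d\binom{2d}{d}W(q-1)$.}
Let $1\le i\le m-1$ and $k=n-p^i$. Then $n/2<k<e$. The number $\gcd(m-i,2m)$ is a divisor of $2m$ smaller than $m$, so
\[
\gcd(k,q-1)=p^{\gcd(m-i,2m)}-1<q^{1/3}.
\]
For $a\in A$, apply Proposition~\ref{prop:large} and Lemma~\ref{lem:lacunary} to the clique $A-a$. They show that the coefficient of $x^{p^i}$ in $\phi(x+a)$ is zero. This coefficient is a polynomial in $a$ of degree less than $n$, so it vanishes identically. Hence $p\mid\binom{l}{p^i}$ for each exponent $l$ occurring in $\phi$. By Lucas's theorem, $l$ has digit $0$ in position $i$. As $i$ was arbitrary, $\deg\phi<p\le\sqrt n$.

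\medskip
\emph{Case 2: $p>2d$.}
Here $h\ge2$, and Lemma~\ref{lem:digits}(b),(c) shows that $hn/p+p^u$ is admissible for $0\le u\le m-2$. Applying Lemma~\ref{lem:step} to these values in turn gives $p^{m-1}\deg\phi<n/2$. So $\deg\phi<p/2<\sqrt n$.

\medskip
\emph{Case 3: $p=2d-1$ and $r\ge4$.}
Here $t=1$, $m=r$ and $d=h+1$. Fix an odd $u$ with $1\le u\le m-3$. For $0\le c\le h$, both $cp^u$ and $hn/p+cp^u$ are admissible by Lemma~\ref{lem:digits}(b). Put $\rho=R_{p^u}/R_0$. We claim that $\rho$ is a $p$-th power in $\F_q(x)$.

Let $T_c=-V^{h+1}\rho^c$ for $0\le c\le h$. By Lemmas~\ref{lem:R}(c) and~\ref{lem:UV},
\[
V^hT_c=R_{cp^u},\qquad U^hT_c=R_{hn/p+cp^u}.
\]
Since $U$ and $V$ are coprime, $T_c$ is a polynomial, and $\deg T_c<n/(2p)$. As also $\deg U_0<n/(2p)$, the difference $U^hT_c-x^{hn/p}T_c$ has degree less than $hn/p$. By Lemma~\ref{lem:R}(b), for $0\le l<n/p$ the coefficient of $x^l$ in $T_c$ is therefore $\pi(k)$, where
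\[
k=hp^{2m-1}+cp^{m+u}+hp^{m-1}+(p^{m-1}-1-l)<\frac{q-1}2 .
\]
Suppose that the lowest digit of $l$ is at least $h$, so that the lowest digit of $k$ is at most $h$. We add $k$ to $je$, using Lemma~\ref{lem:digits}(d).
\begin{itemize}
\item If $1\le j\le d-1$, the digit of $je$ in position $m-1$ is at most $h-1$. So there is no carry from position $m-1$, and by admissibility there is none from a higher position.
\item If $j=d$, all digits of $je$ equal $h$. There is no carry from position $0$. There is none from position $m$, where $k$ has digit $0$, and hence none from a higher position.
\end{itemize}
In both cases there are at most $m-1$ carries, so $\pi(k)=0$ by Proposition~\ref{prop:carry}.

Thus $T_0,\ldots,T_h$ lie in the span of $1,x,\ldots,x^{h-1}$ over $\F_q(x^p)$, and so are linearly dependent over this field. Hence $\rho$ has degree at most $h$ over $\F_q(x^p)$. Since $[\F_q(x):\F_q(x^p)]=p$ is prime, $\rho\in\F_q(x^p)$. This proves the claim.

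Write $\rho=T_1/T_0=(Y/Z)^p$ with $Y,Z$ coprime. Then $Y^p$ and $Z^p$ have degree less than $n/(2p)$. Since $\rho(a)=a^{np^u}$ on $A$, the polynomials $Y$ and $Z\phi^{p^{u-1}}$ agree on $A$. If $p^{u-1}\deg\phi<n/2$, they are equal, and it follows that $p^{u+1}\deg\phi<n/2$. Starting from Lemma~\ref{lem:lacunary} and taking $u=1,3,\ldots,m-3$, we reach $p^{m-2}\deg\phi<n/2$. So $\deg\phi<p^2/2<\sqrt n$.

\medskip
\emph{Case 4: $p=2d-1$ and $r=2$.}
Here $q=p^4$, $n=p^2$ and $\mu=p-1$. By Lemma~\ref{lem:UV}, $V$ is constant and $\phi=V^px-U_0^p$, where $c=\deg U_0\le h$. It suffices to prove $c\le1$, for then $A$ is a fibre of an additive polynomial.

Suppose that $c\ge2$, and let $s=\lfloor(p-1)/c\rfloor$, so that $2\le s\le h$. As $f'$ is constant, $R_s=f'\phi^s$ has degree $l=scp<n$. We claim that
\begin{equation}\label{eq:l}
l\ge(s+d)\mu,\qquad\text{that is,}\qquad 2s\big((c-1)p+1\big)\ge p^2-1 .
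\end{equation}
If $c=2$, then $s=h$ and equality holds. If $c\ge3$, then $(s-1)(c-2)\ge1$ and $c\nmid p$. These give $2s(c-1)\ge(s+1)c-1\ge p$, which implies \eqref{eq:l}.

Let $k=ns+n-1-l$ and $J=\{s+1,\ldots,s+d\}\subset\{1,\ldots,2d-1\}$. For $j\in J$ we have $n-1-l+j\mu\le n-1$ by \eqref{eq:l}, so adding $k$ to $je$ produces no carry from position $1$. The digits in position $2$ have sum $s+p-j<p$. Hence there is at most one carry. Also $s+j\mu<n-1$, so $k+je<q-1$. Proposition~\ref{prop:carry} gives $\pi(k)=0$, contradicting Lemma~\ref{lem:R}(a).
\end{proof}

\section{Equal contribution from finer classes}\label{sec:finer}

We twist the linear system used in \cite{AY} to prove Theorem~\ref{thm:AY}, and then reduce it modulo a prime that removes the twist.

\begin{proof}[Proof of Theorem~\ref{thm:finer}]
Let $0\in A$, and let $\ell$ be the prime dividing $N$. Note that $N$ divides $|C_0|=\frac{n-1}d\cdot\frac{n+1}2$. Let $\chi$ be a nontrivial character of $C_0$ with $\chi^N=1$, and put
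\[
\alpha_i=\sum_{a\in A\cap C_i}\chi(g^{-i}a),\qquad \eta_i=\sum_{c\in C_0}\chi(c)^{-1}\psi(g^ic).
\]
By Theorem~\ref{thm:AY} and orthogonality, it suffices to show that $\alpha_i=0$ for all $i\in I$. For each $j\in I$, Lemma~\ref{lem:fourier} gives
\[
0=\sum_{c\in C_0}\chi(c)^{-1}S(g^{-j}c)=\sum_{i\in I}\eta_{i-j}\alpha_i .
\]
Modulo a prime above $\ell$, all values of $\chi$ are $1$. By Lemma~\ref{lem:fourier}, the matrix $(\eta_{i-j})_{i,j\in I}$ then has $\mu-n$ on the diagonal and $\mu$ elsewhere. So its determinant is congruent to $(-1)^dn^{d-1}(n+1)/2$. This integer is prime to $\ell$, because $\ell\mid n-1$ and $n\equiv1\pmod4$. The matrix is therefore invertible.
\end{proof}

\section{The classification of canonical cliques}\label{sec:canonical}

\subsection{Two-dimensional subspaces}
Recall that $q=Q^4$ and $n=Q^2$. Let $L=\langle g^{Q+1}\rangle$. Then $x\in L$ if and only if $x\bar x\in\F_Q^*$, and $x\in\cN$ if and only if $x\bar x$ is a non-square of $\F_Q$. Two elements lie in the same coset of $L$ exactly when their norms to $\F_n$ are proportional over $\F_Q$. (These cosets give Ebert's partition of $PG(3,Q)$ into elliptic quadrics \cite{Ebe}.) Any union of $(Q+1)/2$ cosets defines a graph $PP(q,Q+1,I')$ with $r=2$, to which Theorems~\ref{thm:AY} and~\ref{thm:finer} apply.

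Let $a\in\cN$, so that $a\notin\F_Q$. Then $a+\bar a\notin\F_Q$: otherwise $a$ would be quadratic over $\F_Q$, giving $\bar a=a$ and $2a\in\F_Q$. We may therefore define an anisotropic quadratic form $F_a\colon\F_n\to\F_Q$ by
\[
F_a\big(\alpha+\beta(a+\bar a)\big)=\alpha^2-4a\bar a\beta^2\qquad(\alpha,\beta\in\F_Q).
\]

\begin{lem}\label{lem:planes}
For $a\in\cN$, the set $D_a$ is a union of $(Q+1)/2$ cosets of $L$, and
\[
D_a=\{x\in\F_q^*: F_a(x\bar x)\text{ is a square in }\F_Q\}.
\]
Conversely, let $D'$ be a union of $(Q+1)/2$ cosets of $L$, and let $\Pi\subset D'\cup\{0\}$ be a two-dimensional $\F_Q$-subspace containing $1$. Then $\Pi\cap\cN=a\F_Q^*$ for some $a$, and we have $\Pi=\Pi_a$ and $D'=D_a$.
\end{lem}

\begin{proof}
An anisotropic binary form takes each nonzero value equally often. So the displayed set is a union of $(Q+1)/2$ cosets of $L$. It contains $\Pi_a\setminus\{0\}$, since $F_a(x\bar x)=(y^2-a\bar az^2)^2$ for $x=y+za$ with $y,z\in\F_Q$. By Theorem~\ref{thm:AY}, each of its cosets meets $\Pi_a$, so it equals $D_a$.

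For the converse, $\cN$ is a $2(Q+1)$-th cyclotomic class, and $\cN\subset L\subset D'$. Theorem~\ref{thm:finer} with $N=2$ gives $|\Pi\cap\cN|=Q-1$. As $\cN$ is invariant under $\F_Q^*$, we get $\Pi\cap\cN=a\F_Q^*$ and $\Pi=\Pi_a$. Theorem~\ref{thm:AY} then gives $D'=D_a$.
\end{proof}

\begin{lem}\label{lem:unique}
Let $a,a'\in\cN$.
\begin{enumerate}[(a)]
\item We have $D_{a'}=D_a$ if and only if $\Pi_{a'}\in\{\Pi_a,\Pi_{\bar a}\}$.
\item If $D_a$ is not the set of nonzero squares, then $\Pi_a\ne\Pi_{\bar a}$, and $\lambda D_a=D_a$ only for $\lambda\in L$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that two anisotropic binary forms $F,F'$ over $\F_Q$ take square values at the same vectors. Then $F'=c^2F$ for some $c\in\F_Q^*$. Indeed, if they were not proportional, then $y^2=F(x,1)F'(x,1)$ would define a curve of genus one with $2(Q+1)$ rational points, contrary to Hasse's bound $Q+1+2\sqrt Q$. We use this together with the surjectivity of the norm $\F_q\to\F_n$.

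(a) Since $F_{\bar a}=F_a$, we have $D_{\bar a}=D_a$. Conversely, if $D_{a'}=D_a$, then $F_{a'}=F_a$, as both forms take the value $1$ at $1$. The orthogonal complement of $1$ for $F_a$ is spanned by $a+\bar a$. So after scaling $a'$ by an element of $\F_Q^*$, we may assume that $a$ and $a'$ have the same trace to $\F_n$. Evaluating the form at this trace shows that they have the same norm. Hence $a'\in\{a,\bar a\}$.

(b) If $\Pi_a=\Pi_{\bar a}$, this space contains $1$ and $a+\bar a$, so it is $\F_n$. Then $D_a$ is the set of nonzero squares.

Next, write $F_a(y)=\gamma y^2+\gamma^Qy^{2Q}+\epsilon y^{Q+1}$, with uniquely determined $\gamma\in\F_n$ and $\epsilon\in\F_Q$. If $\gamma=0$, then $F_a(x\bar x)$ is the norm of $x$ to $\F_Q$, and again $D_a$ is the set of nonzero squares. So $\gamma\ne0$. If $\lambda D_a=D_a$, then $F_a(\lambda\bar\lambda y)=c^2F_a(y)$ for some $c\in\F_Q^*$. Comparing coefficients of $y^2$ gives $\lambda\bar\lambda=\pm c$, so $\lambda\in L$.
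\end{proof}

\subsection{Reduction to dimension two}

\begin{prop}\label{prop:reduce}
Suppose that $X$ is non-Paley and that $A$ is an $\F_{p^t}$-subspace. Then $r/2$ is odd and $A$ is an $\F_Q$-subspace.
\end{prop}

\begin{proof}
Write $x^{[i]}=x^{p^{it}}$. Since $A$ is a subspace, $\phi=\sum_{i=0}^{r-1}c_ix^{[i]}$ with $c_0\ne0$. Each $\phi_u$ is additive, so has degree at most $n/p$. The remainder $\phi_{it}$ of $x^{[r+i]}$ is a linear combination of $x^{[0]},\ldots,x^{[r-1]}$. Let $w_i$ be its coefficient of $x$, so that $w_0=c_0$. We claim that
\begin{equation}\label{eq:even}
w_i=c_i=0\qquad\text{for all even $i$ with $0<i<r$.}
\end{equation}
For such $i$, the integer $hn/p+p^{it-1}$ is admissible by Lemma~\ref{lem:digits}(b). Lemma~\ref{lem:step} shows that $\phi_{it}$ is a $p$-th power, so $w_i=0$.

For $c_i$ we use duality. The trace dual $A^\perp$ is an $\F_{p^t}$-subspace of size $n$, on which $S(c)=n$. By Lemma~\ref{lem:fourier}, it is a clique in the graph with connection set $\{c\ne0:c^{-1}\notin D\}$, which is again a union of $d$ classes. So the previous paragraph applies to $A^\perp$.

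Let $\mathcal C(A)\subset\F_q^{2r}$ be the span of the vectors $(a^{[1]},\ldots,a^{[2r]})$ with $a\in A$. The codes $\mathcal C(A)$ and $\mathcal C(A^\perp)$ are orthogonal, and both have dimension $r$ by the Moore determinant. Hence they are dual to each other. We have shown that the $r$ coordinates $1,\ldots,r-1,r+i$ are linearly dependent on $\mathcal C(A^\perp)$. Therefore the complementary $r$ coordinates are linearly dependent on $\mathcal C(A)$. Raising this relation to the $n$-th power gives a nonzero combination of the $x^{[k]}$ with $0\le k\le r$ and $k\ne i$ that vanishes on $A$. It must be a scalar multiple of $f$, so $c_i=0$. This proves \eqref{eq:even}.

Let $b$ be the largest index with $c_b\ne0$, and put $\delta=r-b$. By Lemma~\ref{lem:small}, $b\ge r/2$. Reducing $x^{[r+i]}\equiv\sum_kc_k^{[i]}x^{[k+i]}$ modulo $f$ gives
\[
w_i=\sum_{r-i\le k\le b}c_k^{[i]}\,w_{k+i-r}\qquad(0<i<r).
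\]
Thus $w_i=0$ for $0<i<\delta$, and $w_\delta\ne0$. If $2\delta<r$, then $c_{r-2\delta}=0$ by \eqref{eq:even}, and so $w_{2\delta}=c_b^{[2\delta]}w_\delta\ne0$. This contradicts \eqref{eq:even}. Hence $b=r/2$, and $b$ is odd by \eqref{eq:even}.

Now $\bar\phi\circ\phi-x$ has degree $n$, so by \eqref{eq:involution} it is a scalar multiple of $f$. Let $k$ be the least positive index with $c_k\ne0$. If $k<b$, then $c_{2k}=0$, so $x^{[2k]}$ does not occur in $f$. Its coefficient in $\bar\phi\circ\phi$, however, is $\bar c_kc_k^{[k]}\ne0$. So $k=b$ and $f=x^{Q^2}-c_bx^Q-c_0x$, which is $\F_Q$-linear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:canonical}]
Suppose that $X$ has a canonical clique. Translate it to contain $0$. By Theorem~\ref{thm:AY} it then meets $C_0$, so after scaling by an element of $C_0$ it also contains $1$.

Let $A$ be any canonical clique containing $\{0,1\}$. By Proposition~\ref{prop:reduce}, $A$ is a two-dimensional $\F_Q$-subspace and $Q=p^{rt/2}\equiv-1\pmod{2d}$. So $D$ is a union of $(Q+1)/2$ cosets of $L$, and Lemma~\ref{lem:planes} gives $A=\Pi_a$ and $D=D_a$ for some $a\in\cN$. Since $C_0$ stabilizes $D$, Lemma~\ref{lem:unique}(b) gives $C_0\subset L$. Therefore
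\[
Q+1\le2d\le p^t+1\le Q+1,
\]
which forces $r=2$ and $2d=p^t+1$. Conversely, if $r=2$, $2d=p^t+1$ and $D=D_a$, then $\Pi_a$ and $\Pi_{\bar a}$ are canonical cliques. By Lemmas~\ref{lem:planes} and~\ref{lem:unique}, they are distinct and are the only ones through $\{0,1\}$.

Finally, Lemma~\ref{lem:planes} shows that there are $|\cN|/(Q-1)=(Q^2+1)/2$ spaces $\Pi_a$. One of them is $\F_n$, and by Lemma~\ref{lem:unique}(a) it is the only one that gives the Paley graph. The others correspond two-to-one to the non-Paley sets $D_a$. So there are $(Q^2-1)/4$ of these sets.
\end{proof}

\appendix

\section{Gauss sums and hypergeometric sums}\label{app:gauss}

For an integer $k$, let $G(k)=\sum_{c\in\F_q^*}\tau(c)^{-k}\psi(c)$. If $k\geq 1$ and $(q-1)\nmid k$, then $|G(k)|=\sqrt q$, and interchanging the order of summation gives
\begin{equation}\label{eq:mellin}
\sum_{c\in\F_q^*}S(c)\tau(c)^{-k}=G(k)M(k).
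\end{equation}
We need one $p$-adic and one complex estimate. Let $\sigma(k)$ be the sum of the digits of $k$.

\begin{thm}[Stickelberger; see {\cite[Section 11.2]{BEW}}]\label{thm:stick}
If $0<k<q-1$, then $v(G(k))=\sigma(k)/(p-1)$.
\end{thm}

\begin{thm}[Katz {\cite[Theorem 8.4.2]{Ka90}}; see also {\cite[Section 2]{Xi}}]\label{thm:katz}
Let $\chi_1,\ldots,\chi_b$ and $\rho_1,\ldots,\rho_b$ be characters of $\F_q^*$, with $\chi_i\ne\rho_j$ for all $i,j$. For $z\in\F_q^*$, put
\[
K(z)=\sum_{\substack{x_i,y_i\in\F_q^*\\ x_1\cdots x_b=zy_1\cdots y_b}}\ \prod_{i=1}^b\chi_i(x_i)\rho_i(y_i)^{-1}\psi(x_i-y_i).
\]
Then $|K(z)|\le bq^{b-1/2}$.
\end{thm}

\section{Proofs of Propositions~\ref{prop:carry} and~\ref{prop:large}}\label{app:proofs}

The character $\tau^e$ has order $2d$. So $\Theta=\{\tau(x)^e:x\in D\}$ consists of $d$ of the $2d$-th roots of unity. By Lemma~\ref{lem:fourier},
\begin{equation}\label{eq:support}
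S(c)=0\qquad\text{whenever }\tau(c)^{-e}\in\Theta .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:carry}]
For $j\in\Z$, let $B_j=\sum_{c\ne0}S(c)\tau(c)^{-k-je}$. By \eqref{eq:support}, the sequence $(B_j)$ is a linear combination of the sequences $(\theta^j)$, where $\theta^{2d}=1$ and $\theta\notin\Theta$. It therefore satisfies the linear recurrence whose characteristic polynomial is the product of $x-\theta$ over these $\theta$. This polynomial is monic of degree $d$ over $\cO$, and its constant term is a unit. Hence $B_0$ is an $\cO$-linear combination of the $B_j$ with $j\in J$.

By \eqref{eq:mellin} and Theorem~\ref{thm:stick}, it follows that
\[
\frac{\sigma(k)}{p-1}+v(M(k))\ \ge\ \min_{j\in J}\frac{\sigma(k+je)}{p-1}.
\]
Each carry lowers a digit sum by $p-1$. So Lemma~\ref{lem:digits}(a) gives $\sigma(k+je)\ge\sigma(k)+(m-b)(p-1)$ for $j\in J$, and the result follows.
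\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
For $\theta\in\Theta$, let $\alpha_\theta$ be the sum of $\tau(a)^k$ over those $a\in A$ with $\tau(a)^e=\theta$. Since $A\setminus\{0\}\subset D$, we have $M(k+je)=\sum_{\theta\in\Theta}\alpha_\theta\theta^j$. In particular, the vector $(\alpha_\theta)$ is nonzero. As $e\nmid k$, equations \eqref{eq:mellin} and \eqref{eq:support} give
\[
\sum_{j=0}^{2d-1}\theta^{-j}G(k+je)M(k+je)=2d\sum_{\tau(c)^{-e}=\theta}S(c)\tau(c)^{-k}=0\qquad(\theta\in\Theta).
\]
Let $\mathbf F$ be the $2d\times d$ matrix $(\theta^j)_{0\le j<2d,\ \theta\in\Theta}$. We have shown that $\mathbf F^*\operatorname{diag}\big(G(k+je)\big)\mathbf F$ is singular.

If $u\ge1$ is prime to $q-1$, then $e\nmid uk$, and $M(uk)$ is a Galois conjugate of $M(k)$. So the same conclusion holds for $uk$. By the Cauchy--Binet formula,
\begin{equation}\label{eq:det}
\sum_J|\det\mathbf F_J|^2\,G_J(u)=0,\qquad G_J(u)=\prod_{j\in J}G(uk+je).
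\end{equation}
Here $J$ runs over the $d$-element subsets of $\{0,\ldots,2d-1\}$, and $\mathbf F_J$ consists of the rows indexed by $J$. Choose $J_0$ to maximize $|\det\mathbf F_{J}|$. The maximum is positive because $\mathbf F$ has rank $d$.

Let $J\ne J_0$ and $b=|J\setminus J_0|$. Expanding the Gauss sums, and using a bar for complex conjugation in this proof, we find
\[
G_J(u)\overline{G_{J_0}(u)}=q^{d-b}\sum_{z\in\F_q^*}\tau(z)^{-uk}K(z).
\]
Here $K$ is the sum in Theorem~\ref{thm:katz}, with the characters $\tau^{-je}$ for $j\in J\setminus J_0$ as the $\chi_i$, and those for $j\in J_0\setminus J$ as the $\rho_i$.

We average over $u\in(\Z/(q-1)\Z)^*$. If $z^k$ has order $o$, the average of $\tau(z)^{-uk}$ is the mean of the primitive $o$-th roots of unity. Their sum is $\pm1$ if $o$ is squarefree, and $0$ otherwise. Summed over $z$, the absolute values of these averages therefore total at most $\gcd(k,q-1)W(q-1)$. By Theorem~\ref{thm:katz}, the average of $G_J\overline{G_{J_0}}$ has absolute value at most $dq^{d-1/2}\gcd(k,q-1)W(q-1)$.

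Now multiply \eqref{eq:det} by $\overline{G_{J_0}(u)}$ and average over $u$. Since $|G_{J_0}(u)|^2=q^d$, the choice of $J_0$ gives
\[
q^d\le\left(\binom{2d}{d}-1\right)dq^{d-1/2}\gcd(k,q-1)W(q-1),
\]
which proves the proposition.
\end{proof}

\end{document}
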